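\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lo}{\mathsf{l}}
\newcommand{\parhead}[1]{\par\medskip\noindent\textbf{#1}\enspace}
\begin{document}
\begin{frontmatter}
\title{Learning the roughness at the parametric rate from the zeros of the variance in the rough Heston model}
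\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
How accurately can the Hurst index $H<1/2$ of the rough Heston model be estimated from $n$ equally spaced prices over a fixed horizon? The best known rate is $n^{-1/(4H+2)}$, which is minimax for log-normal rough volatility. We show that the rough Heston model allows a faster rate. On the event that the variance spends positive time at zero, we estimate $H$ with error $O_P(n^{-1/2})$, for every $H\in(0,1/2)$, with leverage and with all other parameters unknown. This event always has positive probability. Its probability is one if the variance starts at zero and, under mean reversion, tends to one with the horizon. The drift intercept and the initial variance are learned at the same rate, whereas the speed of mean reversion cannot be estimated consistently. The exponent $1/2$ is optimal: without leverage, and even when the other parameters are known, no estimator of $H$ reaches the accuracy $n^{-1/2}(\log n)^{-6}$. The gain comes from the boundary. At a typical zero the return is approximately Cauchy, with a scale given by an explicit fractional integral of the past variance.
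\end{abstract}
\begin{keyword}
rough Heston model \sep Hurst index \sep high-frequency data \sep optimal rates \sep boundary behaviour \sep affine Volterra processes
\MSC[2020] 62M09 \sep 60G22 \sep 60H20 \sep 62F12
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Since the work of Gatheral, Jaisson and Rosenbaum \cite{GJR}, much effort has gone into measuring the roughness of volatility from prices. A standard model is the rough Heston model \cite{ER19}, in which the discounted log-price $X$ and its variance $V$ satisfy
\begin{equation}\label{eq:model}
\begin{aligned}
\dd X_t&=\mu V_t\,\dd t+\sqrt{V_t}\,\big(\rho\,\dd W_t+\sqrt{1-\rho^2}\,\dd W'_t\big),\qquad X_0=0,\\
V&=v+K*\big[(b-\lambda V)\,\dd t+\nu\sqrt V\,\dd W\big],\qquad K(t)=t^{\alpha-1}/\Gamma(\alpha).
\end{aligned}
\end{equation}
Here $\alpha=H+1/2\in(1/2,1)$, $b,\nu>0$, $v,\lambda\ge0$, $\mu\in\mathbb R$, $|\rho|<1$, and $W,W'$ are independent Brownian motions. We observe $X_{i/n}$ for $0\le i\le n$. Chong, Hoffmann, Liu, Rosenbaum and Szymanski \cite{CHLRS1} proved that $n^{-1/(4H+2)}$ is the minimax rate for $H$ when the log-variance is a fractional Brownian motion. In \cite{CHLRS2} they attained this rate in a class designed to contain \eqref{eq:model}. Their lower bound does not cover \eqref{eq:model}, and to our knowledge the optimal rate in this model has remained open.

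Our starting point is an idea of Herrera-Mar\'in \cite{HM}. A rough square-root process spends positive time at zero, its noise is switched off there, and what remains visible is the rate at which it is fed. In \cite{HM} this makes the baseline of a nearly unstable Hawkes process with known kernel shape learnable. We use it to learn the kernel. At a zero $t$ of $V$, the whole past acts as additional immigration, and the total rate is
\begin{equation}\label{eq:ell}
\ell_t=b+vL(t)+\int_0^t\Pi(q)V_{t-q}\,\dd q,\qquad L(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\quad \Pi=-L' .
\end{equation}
The return at such a time has order $n^{-1}$ instead of $n^{-1/2}$. It is approximately Cauchy, and $\exp\{\ii n(X_t-X_{t-1/n})\}$ has conditional mean close to $e^{-c\ell_t}$, where
\[
c=\big(\sqrt{1-\rho^2}+\ii\rho\big)/\nu .
\]
On the event
\[
\cZ=\big\{\Leb\{t\le1:V_t=0\}>0\big\}
\]
we therefore have of order $n$ noisy readings of a functional that depends explicitly on $(H,b,v)$.

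The main result turns these readings into estimators with
\[
\big(|\hat H_n-H|+|\hat b_n-b|+|\hat v_n-v|\big)\mathbf 1_{\cZ}=O_P(n^{-1/2})
\]
(Theorem~\ref{thm:upper}). The event $\cZ$ always has positive probability, and it has probability one if $v=0$. If $\lambda>0$, the probability of its analogue on $[0,T]$ tends to one as $T\to\infty$ (Proposition~\ref{prop:zeros}).

There are two obstacles. The kernel $\Pi$ is not integrable, so replacing $V$ by squared returns in \eqref{eq:ell} gives errors dominated by bursts of variance that the sampling does not resolve. We control them by downweighting times that follow large returns (Section~\ref{sec:screen}). A bias that decays only like a small power of $n$ is then left. We prove that, to order $n^{-1/2}$, it merely multiplies the link function $e^{-cx}$ by a deterministic polynomial of bounded degree (Section~\ref{sec:bias}). The coefficients can be fitted as nuisance parameters.

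The second result is a converse. For $\rho=0$, and with all other parameters known, no estimator locates $H$ within $n^{-1/2}(\log n)^{-6}$ with nonvanishing probability over an interval of values of $H$ (Theorem~\ref{thm:lower}). So the optimal exponent on $\cZ$ is $1/2$ for every $H$. By contrast, $\lambda$ cannot be estimated consistently (Lemma~\ref{lem:equiv}).

\parhead{Related work.} The rate $n^{-1/(4H+2)}$ goes back to Gloter and Hoffmann \cite{GH} and Rosenbaum \cite{R08} for $H>1/2$, and to Szymanski \cite{Sz} for rough signals in additive noise. Estimators based on realised variance are studied in \cite{FTW,BCPV}, and drift estimation for Volterra equations under small noise in \cite{GY}. None of these works uses the boundary. The atom of $V_t$ at zero was found by Friesen, Gerhold and Wiedermann \cite{FGW} and by Bourdon and Jeannin \cite{BJ}; the first paper also notes that an affine change of measure cannot alter $b$. The statistical use of the boundary, the initial-layer argument and the contrast between immigration and mean reversion are taken from \cite{HM}. For the classical square-root diffusion, see \cite{Ov}.

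Several tools come from elsewhere. The representation of the past as immigration is due to El Euch and Rosenbaum \cite{ER18}. The Cauchy approximation is a relative of the pure-jump limits of Heston-type models in \cite{AJDC,AJAS}. Characteristic functions of high-frequency returns were used for inference by Todorov and Tauchen \cite{TT}. We bound fluctuations by a mixingale decomposition \cite{McL}, and the lower bound uses the tree expansion of moments that is familiar from branching processes and from \cite{FGR}.

\section{The model and its zeros}\label{sec:model}

We assume known bounds
\begin{equation}\label{eq:bounds}
H\in[H_-,H_+]\subset(0,\tfrac12),\quad \Lambda^{-1}\le b\le\Lambda,\quad 0\le v\le\Lambda,\quad \re c>\Lambda^{-1},\quad|c|<\Lambda,
\end{equation}
with $H_-<H_+$ and $\Lambda>1$ arbitrary. Put $\Delta=1/n$, $t_i=i\Delta$ and
\begin{equation}\label{eq:eta}
8\eta=\min_{H\in[H_-,H_+]}\Big(3-2\alpha-\frac1\alpha\Big),\qquad\kappa=\frac{\eta}{200},\qquad\beta=2-2\kappa .
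\end{equation}
Since $3-2\alpha-1/\alpha=(2\alpha-1)(1-\alpha)/\alpha$, we have $0<\eta<1/40$, $1-\alpha\ge8\eta$, $H\ge4\eta$ and $1+\alpha<\beta<2$. Constants $C$ may depend on the parameters, but not on $n$, on times, or on the inputs $\theta$ introduced below. We always take $n$ large.

Equation \eqref{eq:model} has a weak solution with $V\ge0$, unique in law, and $\|V_t-V_s\|_p\le C_p|t-s|^H$ on $[0,1]$ for every $p$ \cite{ALP}. We take $W'$ independent of $(V,W)$.

\begin{lemma}\label{lem:equiv}
The laws of $(X,V)$ on $[0,1]$ for different values of $(\lambda,\mu)$ are equivalent. In particular $\lambda$ has no consistent estimator, even on $\cZ$.
\end{lemma}

\begin{proof}
For constants $k,k'$, the stochastic exponential of $\int\sqrt V(k\,\dd W+k'\dd W')$ is a strictly positive martingale, by \cite[Lemma~7.3]{ALP} and conditioning on $(V,W)$. Apply Girsanov's theorem and uniqueness in law.
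\end{proof}

Tightness is preserved by an equivalent change of measure. \emph{Until Section~\ref{sec:lower} we therefore take $\lambda=\mu=0$}, unless we say otherwise.

\parhead{Inputs.} Given a terminal time $t$, we index earlier times by their lag $q$ and write $V[q]=V_{t-q}$. For $r\le1$, let $\cC_r$ be the cone of nonnegative, nondecreasing, convex, integrable functions $\theta$ on $[0,r)$ for which $K*\theta(r-\cdot)$ is H\"older continuous of every order below $H$. Write $\bar\theta=r^{-1}\int_0^r\theta$, and identify $x\ge0$ with the constant function. Let $\PP_\theta$ be the law of the model on a window of length $r$ with immigration rate $\theta(q)$ at lag $q$:
\begin{equation}\label{eq:input}
V=K*\big[\theta(r-s)\,\dd s+\nu\,\dd M_s\big],\qquad M=\int_0^\cdot\sqrt V\,\dd W .
\end{equation}
As $K*L=1$, the model on $[0,t]$ corresponds to $\theta(q)=b+vL(t-q)$.

We use two known facts; see \cite[Theorems~2.1, 2.3, 3.1 and Example~2.2]{AJEE} and \cite{ER18}. First, let $\theta\in\cC_R$ and $r<R$. Given the history up to lag $r$, the rest of the window has law $\PP_{\theta^r}$, where
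\begin{equation}\label{eq:restart}
\theta^r(q)=\theta(q)+\int_r^R\Pi(p-q)V[p]\,\dd p,\qquad\theta^r\in\cC_r .
\end{equation}
Second, let $\xi$ be a real step function of the lag and let $w$ be bounded with $\re w\ge0$. Then
\begin{equation}\label{eq:affine}
\begin{gathered}
\E_\theta\exp\Big\{\ii\int\xi\,\dd X-\int_0^rw(q)V[q]\,\dd q\Big\}=\exp\Big\{-\int_0^r\psi\theta\Big\},\\
\psi=K*\big(w+\tfrac12\xi^2+\ii\rho\nu\xi\psi-\tfrac12\nu^2\psi^2\big),\qquad\re\psi\ge0 .
\end{gathered}
\end{equation}
(Step functions are obtained from smooth $\xi$ by approximation.) With mean reversion, \eqref{eq:restart} is unchanged and $-\lambda\psi$ is added inside the last bracket. By \eqref{eq:affine}, $\PP_{\theta+\theta'}$ is the convolution of $\PP_\theta$ and $\PP_{\theta'}$.

Write $D^\alpha f=(L*f)'$, and let $K$ also denote convolution with $K$. For bounded $a$, the operator $G_a=(1+Ka)^{-1}K$ solves $D^\alpha u+au=f$. It has the Feynman--Kac representation
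\begin{equation}\label{eq:FK}
G_af(q)=\E\int_0^\infty\mathbf 1\{\mathsf S_h<q\}f(q-\mathsf S_h)\exp\Big\{-\int_0^ha(q-\mathsf S_{h'})\,\dd h'\Big\}\dd h ,
\end{equation}
where $\mathsf S$ is the $\alpha$-stable subordinator, with L\'evy density $\Pi$ and potential density $K$. For real $a$ the operator $G_a$ is positive. This gives the comparison principle for the real Riccati equation, since the difference of a supersolution and a solution solves a linear equation with nonnegative source.

\begin{lemma}[Cauchy returns]\label{lem:cauchy}
Let $Y_0$ be the increment of $X$ over a window of length $\Delta$. There is $c_n=c+O(\Delta^{1-\alpha})$ such that, for $x\ge0$ and $h\in\cC_\Delta$,
\[
\big|\E_{x+h}e^{\ii nY_0}-e^{-c_nx}\big|\le Ce^{-x\re c_n}\min\{1,\bar h\}.
\]
\end{lemma}

\begin{proof}
For $\xi=n$ and $w=0$, the Riccati equation reads $D^\alpha\psi=a(nc-\psi)$, where $a=\frac12\nu^2(\psi+nc^*)$ and $c^*$ is the conjugate of $c$. Thus $\psi=nc\,G_aa$, and $\re a\ge n/C$. By \eqref{eq:FK}, $|1-G_aa(q)|\le\E e^{-nT_q/C}$, where $T_q$ is the passage time of $\mathsf S$ over $q$. The right side is the Mittag--Leffler function at $-nq^\alpha/C$. Hence $|\psi(q)-nc|\le C\min\{n,q^{-\alpha}\}$. Take $c_n=\int_0^\Delta\psi$, and note that $\int\psi h$ has nonnegative real part and modulus at most $C\bar h$.
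\end{proof}

\begin{lemma}\label{lem:tails}
Let $\theta\in\cC_r$, $U=\int_0^rV[q]\,\dd q$ and $\Phi=\int_0^rq^{-\gamma}V[q]\,\dd q$ with $\gamma\in\{1+\alpha,\beta\}$. Let $A,y>0$.
\begin{enumerate}
\item[(i)] $-\log\E_\theta e^{-A\Phi}\le C\int_0^r(\sqrt A\,q^{-\gamma/2}+q^{-\alpha})\theta(q)\,\dd q$. Consequently
\[
\PP_\theta(\Phi>y)\le C\bar\theta\big(r^{1-\gamma/2}y^{-1/2}+r^{1-\alpha}\big),\qquad\PP_\theta(\Phi=\infty)\le C\int_0^rq^{-\alpha}\theta(q)\,\dd q .
\]
\item[(ii)] If $\theta\ge b$ and $Ar^{2\alpha}$ exceeds a constant, then $\E_\theta e^{-AU}\le e^{-r\sqrt A/C}$. This also holds for $\lambda=1$.
\item[(iii)] $\E_\theta[U\wedge y]\le Cr\bar\theta\sqrt y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Psi=C_1(\sqrt A\,q^{-\gamma/2}+q^{-\alpha})$. Since $D^\alpha q^{-s}$ is a multiple of $q^{-s-\alpha}$, we have $|D^\alpha\Psi|\le Cq^{-\alpha}\Psi$. So $D^\alpha\Psi+\frac12\nu^2\Psi^2\ge Aq^{-\gamma}$ if $C_1$ is large. The solution $\psi$ for a bounded truncation of $w=Aq^{-\gamma}$ is bounded, so $\psi\le\Psi$ on some $(0,q_0]$. Beyond $q_0$ this interval contributes the nonnegative source $\int_0^{q_0}\Pi(q-p)(\Psi-\psi)(p)\,\dd p$ to the equation for $\Psi-\psi$, and comparison gives $\psi\le\Psi$ everywhere. Now remove the truncation. For the consequences, take $A=1/y$ or let $A\downarrow0$. Here $\int_0^rq^{-s}\theta\le\bar\theta r^{1-s}/(1-s)$ for $0<s<1$, because $\theta$ is nondecreasing.

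(ii) For $w=A$, comparison gives $0\le\psi\le\sqrt{2A}/\nu$. Integrating the equation,
\[
Ar=(L*\psi)(r)+\int_0^r\big(\lambda\psi+\tfrac12\nu^2\psi^2\big)\le C\sqrt A\Big(r^{1-\alpha}+\int_0^r\psi\Big).
\]
Hence $\int_0^r\psi\ge r\sqrt A/C$.

(iii) Convolving \eqref{eq:input} with $L$ gives
\begin{equation}\label{eq:mass}
0\le(L*V)(s)=\int_0^s\theta(r-s')\,\dd s'+\nu M_s .
\end{equation}
So $U=\langle M\rangle_r$ is at most the time a Brownian motion needs to pass below $-r\bar\theta/\nu$. Thus $\PP_\theta(U>y)\le Cr\bar\theta/\sqrt y$, and we integrate.
\end{proof}

Call a time \emph{quiet} if it belongs to
\[
\cQ=\{t\in(0,1]:J_t<\infty\},\qquad J_t=\int_0^tq^{-\beta}V_{t-q}\,\dd q .
\]
The rate $\ell_t$ is finite at quiet times.

\begin{proposition}[The zero set]\label{prop:zeros}
Almost surely, almost every zero of $V$ is quiet. Moreover $\PP(\cZ)>0$, and $\PP(\cZ)=1$ if $v=0$. If $\lambda>0$, then $\Leb\{t\ge0:V_t=0\}>0$ almost surely.
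\end{proposition}

\begin{proof}
As $A\to\infty$, the Riccati solution associated with $\E e^{-AV_t}$ increases to $c_*q^{-\alpha}$, with $0<c_*<\infty$. For $\lambda>0$ the limit is at most this function \cite[Sections~1.4 and~3]{FGW}. Hence
\begin{equation}\label{eq:atom}
\PP_\theta(V[0]=0)=\exp\Big\{-c_*\int_0^rq^{-\alpha}\theta(q)\,\dd q\Big\},
\end{equation}
with $\ge$ in place of equality when $\lambda>0$. Fix $t$. By L\'evy's zero--one law, $\int_0^rq^{-\alpha}\theta^r\to0$ on $\{V_t=0\}$ along $r=2^{-j}$. By Lemma~\ref{lem:tails}(i), $\PP(J_t=\infty\mid\cF_{t-r})\to0$ on that event, so $J_t<\infty$ there. Fubini's theorem gives the first claim.

As in \cite{HM}, $\PP(\cZ)\ge s^{-1}\int_0^s\PP(V_t=0)\,\dd t>0$. If $v=0$, this average tends to one as $s\downarrow0$.

Let $\lambda>0$, and let $z_t$ be the total input on $[t,t+1]$ after a restart at $t$. Since $\sup_t\E V_t<\infty$, \eqref{eq:restart} gives $\sup_t\E z_t<\infty$. By Fatou's lemma, $\liminf z_t<\infty$ almost surely along the integers. Averaging \eqref{eq:atom} over terminal times in $[t+\frac12,t+1]$ shows that the zero set has positive measure with conditional probability at least $e^{-Cz_t}$ given $\cF_t$. L\'evy's law concludes the proof.
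\end{proof}

\section{Screening by past returns}\label{sec:screen}

Fix a terminal time on the grid. Cell $j\ge0$ consists of the lags in $(j\Delta,q_j]$, where $q_j=(j+1)\Delta$. Let $Y_j$ be the return and $U_j$ the integrated variance over cell $j$. For a union $\cA$ of cells, define
\[
\begin{gathered}
J^\cA=\int_\cA q^{-\beta}V[q]\,\dd q,\qquad\hat J^\cA=\sum_{\cA}q_j^{-\beta}Y_j^2,\qquad I^\cA=e^{-\hat J^\cA},\\
\zeta^\cA=\sum_{\cA}\Pi(q_j)Y_j^2-\int_\cA\Pi(q)V[q]\,\dd q .
\end{gathered}
\]
At the terminal time $t_i$, the screening weight and the estimate of $\ell_{t_i}$ are
\begin{equation}\label{eq:hatell}
I_i=I^{(\Delta,t_i]},\qquad\hat\ell_i=b+vL(t_i)+\sum_{j=1}^{i-1}\Pi(q_j)Y_j^2 .
\end{equation}
We write $\hat\ell'_i$ and $\ell'_t$ when $(\alpha,b,v)$ is replaced in \eqref{eq:hatell} and \eqref{eq:ell} by a candidate $(\alpha',b',v')$ that satisfies \eqref{eq:bounds}. A \emph{scale} is a number $2^j\Delta$ with $j\ge0$. In this section and the next, $r$ and $R$ are scales.

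\begin{lemma}[Self-normalised bound]\label{lem:self}
Let $\Xi=\sum_\cA w_j(Y_j^2-U_j)$ with constants $|w_j|\le1$, and let $\Sigma=\sum_\cA U_j^2$. For $p\ge2$, $x\ge1$ and $0<s\le s'$,
\[
\E_\theta|\Xi|^p\le C_p\E_\theta\Sigma^{p/2},\qquad\PP_\theta\big(|\Xi|>x\sqrt{\Sigma\vee s},\ \Sigma\le s'\big)\le C_px^{-p}\log(2s'/s).
\]
\end{lemma}

\begin{proof}
The variables $d_j=Y_j^2-U_j$ are martingale differences. Write $\E_j$ for conditioning at the start of cell $j$. The Burkholder--Davis--Gundy inequality gives $\E_j|d_j|^p\le C_p\E_jU_j^p$. By the Burkholder--Rosenthal inequality and the dual form of Doob's inequality,
\[
\E|\Xi|^p\le C_p\E\Big(\sum\E_jU_j^2\Big)^{p/2}+C_p\E\sum U_j^p\le C_p\E\Sigma^{p/2}.
\]
The same holds if $X$ is stopped when the running value of $\Sigma$ exceeds $2^ks$. Apply Markov's inequality for each $k\ge0$ with $2^ks\le2s'$, and add.
\end{proof}

In particular, under the law of the model, for $\cA\subset(r,t_i]$,
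\begin{equation}\label{eq:crude}
\|\zeta^\cA\|_4+\|\hat J^\cA-J^\cA\|_4\le C\sqrt\Delta\,r^{-2}.
\end{equation}
This also holds with $\alpha'$ in the definition of $\zeta^\cA$. At small lags we need much better bounds, uniform in the input.

For $\theta\in\cC_{2r}$, consider the lags $(r,2r]$. Let $U$ and $Q$ be the integrals of $V$ and $V^2$ over these lags, and let $M^*$ be the maximum of $|M|$ over them. Put
\[
w=(2r)^{-\beta},\qquad\tau(y)=\min\{y^{1/(2\alpha)},r\}.
\]
Given $(V,W)$, the $Y_j$ are independent Gaussian variables with variances $(1-\rho^2)U_j$. Therefore
\begin{equation}\label{eq:miss}
\E_\theta\big[I^{(r,2r]}\,\big|\,V,W\big]\le\prod_j\big(1+2w(1-\rho^2)U_j\big)^{-1/2}\le C\min\{1,(wU)^{-1/2}\}.
\end{equation}

\begin{lemma}[A Nash-type inequality]\label{lem:nash}
We have $r(\bar\theta+\overline{\theta^r})\le C(r^{-\alpha}U+M^*)$ and, for $y>0$,
\[
\E_\theta[Q;\,U\le y]\le C\,\frac{y^2}{\tau(y)}\min\Big\{1,\frac{r\bar\theta}{\sqrt y}\Big\}.
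\]
\end{lemma}

\begin{proof}
Let $z=\int_r^{2r}\theta$, so that $r\bar\theta\le z\le2r\bar\theta$. Average \eqref{eq:mass} over the first half of the window. The input is nonincreasing in time, so $z/2\le Cr^{-\alpha}U+\nu M^*$. By \eqref{eq:restart} and \eqref{eq:mass},
\[
r\overline{\theta^r}\le z+\int_r^{2r}L(p-r)V[p]\,\dd p\le2z+\nu M^* .
\]
This proves the first claim.

Let $\tau=\tau(y)$, and let $K_\tau$ have Laplace transform $(p^\alpha+\tau^{-\alpha})^{-1}$. By Plancherel's theorem $\|K_\tau\|_2^2=C\tau^{2\alpha-1}$. Equation \eqref{eq:input} is equivalent to
\[
V=K_\tau*\big[\theta(2r-s)\,\dd s+\tau^{-\alpha}V\,\dd s+\nu\,\dd M\big].
\]
Stop $M$ when its bracket exceeds $y$. The inequalities of Young and Doob, It\^o's isometry and the bound on $z$ give
\[
\begin{aligned}
\E_\theta[Q;U\le y]&\le C\tau^{2\alpha-1}\big(\E_\theta[(z+\tau^{-\alpha}U)^2;U\le y]+\E_\theta[U\wedge y]\big)\\
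&\le C\tau^{2\alpha-1}(\tau^{-2\alpha}y+1)\,\E_\theta[U\wedge y].
\end{aligned}
\]
Now use $\tau^{2\alpha}\le y$ and Lemma~\ref{lem:tails}(iii).
\end{proof}

The next lemma says that the weight $I$ suppresses large inputs, and that the inputs it retains are nearly constant on smaller windows.

\begin{lemma}[Flattening]\label{lem:flat}
\emph{(i)} For $\theta\in\cC_{2r}$,
\[
\E_\theta\big[I^{(r,2r]}\min\{\bar\theta+\overline{\theta^r},r^{\alpha-1}\}\big]\le Cr^{-2\kappa}.
\]
\emph{(ii)} Let $R\ge2r$, $\theta\in\cC_R$ and $\omega=\min\{1,\overline{\theta^r}-\theta(0)\}$. Then $\theta(r)-\theta(0)\le4\bar\theta r/R$ and
\[
\E_\theta\,\omega\le\theta(r)-\theta(0)+C\bar\theta R^{4\eta},\qquad\E_\theta\big[I^{(r,R]}\omega\big]\le CR^{-2\kappa}\big(r/R+R^{2\eta}\big).
\]
\emph{(iii)} For $\theta\in\cC_r$, $\ \E_\theta\min\{1,(J^{(0,r]}+\hat J^{(0,r]})^{1/2}\}\le C(\bar\theta r^\kappa)^{1/2}$.
\end{lemma}

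\begin{proof}
(i) By Lemma~\ref{lem:nash}, $r$ times the minimum is at most $C\min\{1,\sqrt U+M^*\}$. Split the expectation over the events $\{U\le1/w\}$, $\{U>1\}$ and $\{y/2<U\le y\}$, where $y=2^j/w\le2$ and $j\ge1$. Each contributes at most $Cw^{-1/2}$, by \eqref{eq:miss} and $\E_\theta[M^*;U\le y]\le2\sqrt y$. There are $O(\log(2/r))$ events, and $w^{-1/2}\le Cr^{1-\kappa}$.

(ii) Convexity gives $\theta(r)-\theta(0)\le(2r/R)\theta(R/2)\le4\bar\theta r/R$. By \eqref{eq:restart},
\[
\omega\le\min\{1,\theta(r)-\theta(0)\}+\omega',\qquad\omega'=\min\Big\{1,\int_r^R\Pi(p-r)V[p]\,\dd p\Big\}.
\]
Lemma~\ref{lem:tails}(i) with $\gamma=1+\alpha$ gives $\E_\theta\omega'\le C\bar\theta R^{(1-\alpha)/2}\le C\bar\theta R^{4\eta}$. By (i), $\E_\theta I^{(r,R]}\le CR^{-2\kappa}(1/\bar\theta+R^{8\eta})$. This bounds the weighted contribution of the first term, and that of $\omega'$ if $\bar\theta>R^{-2\eta}$. For smaller $\bar\theta$ use the bound on $\E_\theta\omega'$.

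(iii) We may assume $0<y:=\bar\theta r^\kappa\le1$. Lemma~\ref{lem:tails}(i) gives $\PP_\theta(J^{(0,r]}>y)\le C\sqrt y$. Stopping when the running value of $J^{(0,r]}$ exceeds $y$ gives $\E_\theta[\hat J^{(0,r]};J^{(0,r]}\le y]\le y$, because $q_j^{-\beta}\le q^{-\beta}$ on cell $j$.
\end{proof}

\begin{proposition}[Screened plug-in error]\label{prop:error}
Let $\varepsilon(r)=(\Delta/r)^{1/2}r^\eta$ and $\zeta=\zeta^{(r,2r]}$. Fix $a>0$. For $r\le n^{-a}$,
\begin{align}
\sup_{\theta\in\cC_{2r}}\E_\theta\big[I^{(r,2r]}\min\{1,|\zeta|\}\big]&\le C\varepsilon(r),\label{eq:err1}\\
\sup_{\theta\in\cC_{4r}}\E_\theta\big[I^{(r,4r]}\min\{1,|\zeta|\}^2\big]&\le C\varepsilon(r)^2.\label{eq:err2}
\end{align}
Under the law of the model, for every $r\le t_i/2$,
\begin{equation}\label{eq:err3}
\big\|\exp\{-J^{(r,2r]}\}\,\zeta\big\|_2\le C\varepsilon(r).
\end{equation}
\end{proposition}

\begin{proof}
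Let $y_0=r^{1+\alpha}$, $x=r^{-\kappa}$ and $\hat U=\sum_{(r,2r]}Y_j^2$. We have $\Sigma\le\min\{U^2,\Delta Q\}$. Replacing $\Pi(q)$ by $\Pi(q_j)$ on each cell changes $\zeta$ by at most $C\Delta U/(ry_0)\le C\sqrt{\Delta Q}/y_0$.

\emph{Step 1 (a pathwise bound).} Apply Lemma~\ref{lem:self} with $s=n^{-20}$, $s'=n^{20}$ and $p$ large. Outside $\{U>n^{10}\}$ and an event of probability $O(n^{-2})$,
\[
y_0|\zeta|+|\hat U-U|\le Cx\sqrt{\Delta Q}+Cn^{-9}.
\]
By \eqref{eq:miss}, these two events and $\{I^{(r,2r]}<n^{-2}\}$ contribute $O(n^{-2})$ to the expectations. Outside them, $\hat U\le2w^{-1}\log n\le y_0/4$, since $\beta>1+\alpha$ and $r\le n^{-a}$. So $U>y_0$ forces $U\le Cx\sqrt{\Delta Q}$. Whether or not $U>y_0$, we obtain
\[
\min\{1,|\zeta|\}\le Cx\,\frac{\sqrt{\Delta Q}}{U\vee y_0}+Cn^{-7}.
\]

\emph{Step 2 (summing over the size of $U$).} The right side depends only on $V$. By \eqref{eq:miss}, for $m=1,2$,
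\[
\E_\theta\big[I^{(r,2r]}\min\{1,|\zeta|\}^m\big]\le Cn^{-2}+C\sum_{y=2^jy_0,\ j\in\mathbb Z}\frac{x^m\big(\Delta\,\E_\theta[Q;U\le y]\big)^{m/2}}{\sqrt{wy}\,(y\vee y_0)^m}.
\]
Insert Lemma~\ref{lem:nash}, dropping the minimum when $m=1$. Since $\alpha>1/2$, the terms decay geometrically on both sides of $y=y_0$. By \eqref{eq:eta},
\[
\frac{r^2\Delta}{y_0\,\tau(y_0)}=\frac\Delta r\,r^{3/2-\alpha-1/(2\alpha)}\le\frac\Delta r\,r^{4\eta}.
\]
For $m=1$ the sum is therefore at most $C(\Delta/r)^{1/2}r^{2\eta-2\kappa}$, which proves \eqref{eq:err1}. For $m=2$ it is at most $C(\Delta/r)r^{4\eta-3\kappa}\min\{\bar\theta,r^{\alpha-1}\}$. For $\theta\in\cC_{4r}$, apply this bound to the input $\theta^{2r}$ and use Lemma~\ref{lem:flat}(i) on $(2r,4r]$. This proves \eqref{eq:err2}.

\emph{Step 3 (the exact weight).} Apply Lemma~\ref{lem:self} with $s=\Delta r^{10}$ and $s'=\Delta/r$. All moments of $Q$ are bounded, so $\zeta^2\le Cx^2y_0^{-2}\Delta(Q+r^{10})$ outside an event of probability $O(r^8)$. By \eqref{eq:crude}, that event contributes $O(\sqrt\Delta)$ to the norm. Lemma~\ref{lem:nash} gives $\E[e^{-2wU}Q]\le Cw^{-2}/\tau(1/w)\le Cr^{4-1/\alpha-4\kappa}$. The squared norm is thus at most $C\Delta+C(\Delta/r)r^{8\eta-6\kappa}$.
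\end{proof}

Let $\ell'_{t,r}$ be $\ell'_t$ with its integral restricted to the lags $(r,t]$, and define $\ell_{t,r}$ in the same way.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $f$ be bounded and Lipschitz on $[0,\infty)$, and let $r\le\min\{t_i^2,1/16\}$. Then
\[
\E\big|I_if(\hat\ell'_i)-\exp\{-J^{(r,t_i]}\}f(\ell'_{t_i,r})\big|\le C\big(t_i^{-1}r^{\kappa/2}+\sqrt\Delta\,r^{-2}\big).
\]
\end{lemma}

\begin{proof}
Lags above $r$ are handled by \eqref{eq:crude}. The other lags contribute at most $CI^{(r,t_i]}\min\{1,\hat J^{(0,r]}\}$. Let $R$ be the scale in $(\sqrt r/2,\sqrt r]$, and let $\omega=\min\{1,\overline{\theta^r}-\theta^R(0)\}$. By Lemma~\ref{lem:flat}(iii), the conditional mean of this contribution given $\cF_{t_i-r}$ is at most
\[
CI^{(r,t_i]}\big\{\omega+(1+\theta^R(0))r^{\kappa/2}\big\}.
\]
Use Lemma~\ref{lem:flat}(ii), the bound $I^{(R,t_i]}\theta^R(0)\le Ct_i^{-1}+|\zeta^{(R,t_i]}|$, and \eqref{eq:crude}.
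\end{proof}

\section{The bias across scales}\label{sec:bias}

We now construct the corrected link function. Let $\delta=\eta/10$, and let $r_k$ be the largest scale not exceeding $\Delta^{(1-\delta)^k}$. Thus $r_0=\Delta$ and $r_k/r_{k+1}\asymp r_k^\delta$. Fix integers $k_1<k_2$, depending only on $\eta$, such that
\[
(1-\delta)^{k_1}\le\eta\kappa/16,\qquad(1-\delta)^{k_2-k_1}\le1/3,
\]
and put $r_*=r_{k_1}$. Only $k\le k_2$ will occur. The number of scales $r_k$ is therefore bounded, and we may lose a constant factor at each of them.

At first we use squared returns only up to lag $r_*$, and the true variance beyond it. Set
\[
\tilde\ell_k=\int_\Delta^{r_k}\Pi(q)V[q]\,\dd q+\zeta^{(\Delta,r_k\wedge r_*]}\ \ge0 .
\]
For a polynomial $P$, let $g(x)=e^{-c_nx}P(x)$. The \emph{bias at scale $r_k$} is
\[
B_k(\theta)=\E_\theta\Big[I^{(\Delta,r_k]}\big\{e^{\ii nY_0}-g(\theta(0)+\tilde\ell_k)\big\}\Big],\qquad\theta\in\cC_{r_k}.
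\]
Let $u_k=\sup_{x\ge0}|B_k(x)|$ be its size on constant inputs. Let $S_k=\sup_\theta|B_k(\theta)|$ for $k\ge1$, and put $S_0=1$.

Suppose that $P$ has bounded degree and bounded coefficients. Then $g$, $g'$ and $g''$ are bounded on $[0,\infty)$, and Lemma~\ref{lem:cauchy} gives
\begin{equation}\label{eq:largex}
|B_k(x)|\le C\Delta\qquad\text{for }x\ge x_n:=2\log n/\re c_n .
\end{equation}

\begin{lemma}[Polynomial structure]\label{lem:poly}
There is a polynomial $P=P_n$, with bounded coefficients and degree bounded in terms of $\eta$, such that $u_{k_2}\le C\Delta$. For this $P$, all $k\le k_2$, $x\ge0$ and $h\in\cC_{r_k}$,
\begin{equation}\label{eq:lip}
|B_k(x+h)-B_k(x)|\le CS_k\min\{1,\bar h\}+C\Delta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1 (small differences).} Let $1\le k\le k_2$. Let $\mathsf Y$ be the vector formed by the $q_j^{-\beta/2}Y_j$ for the cells in $(\Delta,r_k]$, together with the nonnegative coordinate $\int_{r_k\wedge r_*}^{r_k}\Pi(q)V[q]\,\dd q$. We can write
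\[
I^{(\Delta,r_k]}=F(\mathsf Y),\qquad I^{(\Delta,r_k]}e^{-c_n\tilde\ell_k}\tilde\ell_k^{\,m}=F_m(\mathsf Y).
\]
Measure derivatives in the Euclidean operator norm. Since $\Pi(q)\le Cq^{-\beta}$, the $C^j$ norms of $F$ and $F_m$ on the half-space are bounded independently of $n$, for each $j$ and $m$. Define
\[
T_\theta f(y)=e^{c_n\theta(0)}\E_\theta\big[e^{\ii nY_0}f(y+\mathsf Y)\big],\qquad T'_\theta f(y)=\E_\theta f(y+\mathsf Y).
\]
The convolution property gives $T_{\theta+h}=T_\theta T_h$ and $T'_{\theta+h}=T'_\theta T'_h$. Taylor's formula for $P$ gives
\begin{equation}\label{eq:BT}
e^{c_n\theta(0)}B_k(\theta)=T_\theta F(0)-\sum_m\frac{P^{(m)}(\theta(0))}{m!}\,T'_\theta F_m(0).
\end{equation}
If $\bar h\le1$, Lemmas~\ref{lem:cauchy} and~\ref{lem:flat} give
\[
\E_h\min\{1,|\mathsf Y|\}\le Cr_k^{\kappa/2},\qquad\big|e^{c_nh(0)}\E_he^{\ii nY_0}-1\big|\le C(\Delta/r_k+r_k^{4\eta}).
\]
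Hence $T_h-1$ and $T'_h-1$ map $C^{j+1}$ to $C^j$ with norm $O(n^{-\iota})$, where $\iota\in(0,1)$ depends only on $\eta$. Fix an integer $N_0\ge6/\iota$. The differences of order $N_0$ and step at most one of
\[
y\mapsto T_{x+yh}F(0),\qquad y\mapsto T'_{x+yh}F_m(0)
\]
are then $O(n^{-6}e^{(x+y)\re c_n})$ and $O(n^{-6})$, respectively. Whitney's theorem \cite{DL} states that a continuous function on an interval can be uniformly approximated by a polynomial of degree below $N_0$, with error at most a constant times its largest difference of order $N_0$ on that interval.

\emph{Step 2 (choice of $P$).} Take $k=k_2$ and constant inputs. Allowing steps up to $x_n$ multiplies the differences by $O(x_n^{N_0})$. So on $[0,x_n]$ the functions $T_xF(0)$ and $T'_xF_m(0)$ are within $O(n^{-3})$ of polynomials $\mathsf p$ and $\mathsf p_m$ of degree below $N_0$. Their values on $[0,1]$ show that $\mathsf p-1$, $\mathsf p_0-1$ and $\mathsf p_m$, $m\ge1$, have coefficients $O(n^{-\iota})$. The linear map
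\[
\mathcal EP=\sum_mP^{(m)}\mathsf p_m/m!-P
\]
raises degrees by less than $N_0$, and has norm $O(n^{-\iota})$ on polynomials of any fixed degree. Put $P=\sum_{j<N_0}(-\mathcal E)^j\mathsf p$. Then $\mathsf p-(1+\mathcal E)P$ has coefficients $O(n^{-6})$. By \eqref{eq:BT} and \eqref{eq:largex}, $u_{k_2}\le C\Delta$.

\emph{Step 3 (the Lipschitz bound).} For $k=0$, \eqref{eq:lip} follows from Lemma~\ref{lem:cauchy}. For $k\ge1$ it is trivial when $\bar h\ge1$, so it suffices to consider inputs $x+yh$ with $\bar h=1$ and $0\le y\le1$. By \eqref{eq:BT} and Step~1, the function $y\mapsto e^{c_nyh(0)}B_k(x+yh)$ is within $C\Delta$ of a polynomial of bounded degree, uniformly in $x$ and $h$. This polynomial is bounded by $C(S_k+\Delta)$ on $[0,1]$. By equivalence of norms, so is its derivative.
\end{proof}

The bias has been cancelled only at the largest scale, and only on constant inputs. We now show that this makes it small at all scales and on all inputs. Put
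\[
\sigma_k=r_k^{-3/4}\max\big\{\Delta^{3/4},\ \Delta^{1/2}(r_k\wedge r_*)^{1/4+\eta/2}\big\}.
\]

\begin{proposition}\label{prop:RG}
We have $S_k\le C\sigma_k$ for $k\le k_2$, and $u_0\le C\Delta^\eta$.
\end{proposition}

\begin{proof}
Let $\varepsilon_k=\varepsilon(r_k)\mathbf 1\{k<k_1\}+\Delta$. For $\theta\in\cC_{r_{k+1}}$, the quantities $\theta(0)+\tilde\ell_{k+1}$ and $\theta^{r_k}(0)+\tilde\ell_k$ differ by $\zeta^{(r_k,r_{k+1}]}$ if $k<k_1$, and they agree otherwise. Sum \eqref{eq:err1} over the scales in $[r_k,r_{k+1})$ and restart at lag $r_k$. This gives
\[
B_{k+1}(\theta)=\E_\theta\big[I^{(r_k,r_{k+1}]}B_k(\theta^{r_k})\big]+O(\varepsilon_k).
\]
Apply \eqref{eq:lip} with $x=\theta(0)$ and $h=\theta^{r_k}-\theta(0)$. The weighted bound of Lemma~\ref{lem:flat}(ii) gives
\begin{equation}\label{eq:up}
S_{k+1}\le u_k+C(r_k/r_{k+1})^{3/4}S_k+C\varepsilon_k .
\end{equation}
For a constant input $x\le x_n$, Lemma~\ref{lem:flat}(ii) and (iii) give $\E_x\omega\le Cr_k^{2\eta}$ and $\E_xI^{(r_k,r_{k+1}]}\ge1/2$. With \eqref{eq:largex}, this yields an inequality in the opposite direction:
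\begin{equation}\label{eq:down}
u_k\le2u_{k+1}+Cr_k^{2\eta}S_k+C\varepsilon_k .
\end{equation}

The sequence $\sigma_k$ is nonincreasing, $\sigma_0=1$, and
\[
(r_k/r_{k+1})^{3/4}\sigma_k\le\sigma_{k+1},\qquad r_k^{2\eta}\sigma_k=o(\sigma_{k+1}),\qquad\varepsilon_k\le C\sigma_{k+1}.
\]
Let $m=\max_{k\le k_2}S_k/\sigma_k$. Iterating \eqref{eq:down} from $u_{k_2}\le C\Delta$, we obtain for $k<k_2$
\[
u_k\le C\sum_{k\le j<k_2}\big(r_j^{2\eta}S_j+\varepsilon_j\big)\le(C+o(1)m)\,\sigma_{k+1}.
\]
By \eqref{eq:up}, $S_{k+1}/\sigma_{k+1}\le C+o(1)m+CS_k/\sigma_k$. After at most $k_2$ iterations, $m\le C+o(1)m$, so $m\le C$. Finally $\sigma_j\le(\Delta/r_j)^{1/2}$, so every term of the sum that bounds $u_0$ is $O(\Delta^\eta)$.
\end{proof}

From now on $\sum_i$ runs over the $i$ with $1/\log n\le t_i\le1$, and $\Delta_iX=X_{t_i}-X_{t_{i-1}}$.

\begin{proposition}[Estimating equations]\label{prop:resid}
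There are an integer $N$, depending only on $\eta$, and deterministic functions
\[
g_n(x)=e^{-c_n^\circ x}\Big(1+\sum_{k=2}^Np_{k,n}x^k\Big),\qquad c_n^\circ\to c,\quad p_{k,n}=O(\Delta^\eta),
\]
such that, for all constants $\phi_i$ with $|\phi_i|\le t_i^3$,
\[
\E\Big|\Delta\sum_i\phi_iI_i\big\{e^{\ii n\Delta_iX}-g_n(\hat\ell_i)\big\}\Big|\le C\sqrt\Delta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1 (the link).} Since $B_0(x)=e^{-c_nx}(1-P(x))$, the coefficients of $P-1$ are $O(\Delta^\eta)$. Zero input gives $V\equiv0$, so $1-P(0)=B_{k_2}(0)=O(\Delta)$. Let $p_1=P'(0)$ and $c_n^\circ=c_n-p_1$. In $g(x)=e^{-c_n^\circ x}e^{-p_1x}P(x)$, replace $e^{-p_1x}$ by its Taylor polynomial of degree $\lceil1/\eta\rceil$. The resulting polynomial factor has constant term $1+O(\Delta)$ and linear coefficient $O(\Delta)$. Hence $\sup_{x\ge0}|g-g_n|\le C\Delta$ for some $g_n$ of the stated form, and we may work with $g$.

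\emph{Step 2 (small lags).} Let $\zeta_i=\zeta^{(r_*,t_i]}$ and
\[
Z_i=I_i\big\{e^{\ii n\Delta_iX}-g(\hat\ell_i-\zeta_i)\big\},\quad Z_{i,k}=\E[Z_i\mid\cF_{t_i-r_k}],\quad m_k=\max_i\|Z_{i,k}\|_2 .
\]
Since $\hat\ell_i-\zeta_i=\theta^{r_k}(0)+\tilde\ell_k+\zeta^{(r_k\wedge r_*,r_*]}\ge0$,
\[
|Z_{i,k}|\le I^{(r_k,t_i]}\Big(|B_k(\theta^{r_k})|+C\min\big\{1,|\zeta^{(r_k\wedge r_*,r_*]}|\big\}\Big).
\]
Proposition~\ref{prop:RG} and \eqref{eq:err2} give $m_k\le C\sigma_k$. For $k=0$ we use instead \eqref{eq:lip} with $x=\theta^R(0)$ and Lemma~\ref{lem:flat}(ii), where $R\asymp\sqrt\Delta$. This gives
\[
m_1\le m_0\le u_0+C\Delta^{(\eta-\kappa)/2}+C\varepsilon(\Delta)\le C\Delta^{\eta/4}.
\]
The variables $Z_i-Z_{i,0}$ are bounded martingale differences. The variables $Z_{i,k}-Z_{i,k+1}$ are orthogonal when their times are at least $r_{k+1}$ apart. Therefore
\[
\Big\|\Delta\sum_i\phi_iZ_i\Big\|_2\le C\Big(\sqrt\Delta+\sum_{k<k_2}r_{k+1}^{1/2}m_k+m_{k_2}\Big).
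\]
Each term is $O(\sqrt\Delta)$. For $k=0,1$ this follows from $r_2^{1/2}\le\Delta^{1/2-\delta}$. For $k\ge2$ we have $r_{k+1}^{1/2}\sigma_k\le C\sqrt\Delta$, because $(1-\delta)^k(1+2\delta)\le1$ and $\delta\le\eta$. Lastly $\sigma_{k_2}\le C\sqrt\Delta$, because $r_*^{1/3}\le Cr_{k_2}$.

\emph{Step 3 (linearising at large lags).} It remains to treat
\[
I_i\{g(\hat\ell_i)-g(\hat\ell_i-\zeta_i)\}=I_ig'(\hat\ell_i)\zeta_i+O(\zeta_i^2).
\]
By \eqref{eq:crude} and the choice of $k_1$, $\|\zeta_i\|_2\le C\Delta^{1/2-\eta\kappa/8}$. Choose a scale $r_\circ\asymp\Delta^{\eta/2}$, so that $r_\circ\le r_*$, and set
\[
\Psi_i=\exp\big\{-J^{(r_\circ,t_i]}-c\,\ell_{t_i,r_\circ}\big\}.
\]
We have $g'(x)=-ce^{-cx}+O(\Delta^\eta)$ uniformly. Lemma~\ref{lem:trunc} and boundedness give $\|I_ig'(\hat\ell_i)+c\Psi_i\|_2\le Ct_i^{-1}\Delta^{\eta\kappa/8}$. So it suffices to bound $\Delta\sum_i\phi_i\Psi_i\zeta_i$.

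\emph{Step 4 (the linear term).} Split $(r_*,t_i]$ into intervals $(r,2r]$ and a last, incomplete one. The latter contributes $O(\sqrt\Delta)$, by \eqref{eq:crude} and $|\phi_i|\le t_i^3$. For fixed $r$, centre $\Psi_i\zeta^{(r,2r]}$ at its conditional mean given $\cF_{t_i-2r}$. By orthogonality and \eqref{eq:err3}, the centred terms contribute at most $C\sqrt r\,\varepsilon(r)=C\sqrt\Delta\,r^\eta$, and the sum over scales is $O(\sqrt\Delta)$.

To bound the conditional means, let $\Psi(s)=\E[\Psi_i\mid\cF_s]$. The affine formula gives $\dd\Psi(s)=-\nu\psi(t_i-s)\Psi(s)\,\dd M_s$, where $\psi$ corresponds to $\xi=0$ and the source $(q^{-\beta}+c\Pi(q))\mathbf 1\{q>r_\circ\}$ \cite[Theorem~4.3]{ALP}. By \eqref{eq:FK}, $|\psi|\le Cr_\circ^{-2}$. By its equation, $\psi$ is then $\alpha$-H\"older with constant $Cr_\circ^{-4}$. Thus $A_s=\psi(t_i-s)\Psi(s)V_s$ satisfies $\|A_s-A_{s'}\|_2\le Cr_\circ^{-4}|s-s'|^H$.

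Let $[s]$ be the last grid point before $s$. Up to $O(\Delta r_*^{-2})$ in $L^1$, $\zeta^{(r,2r]}$ equals $2\int\Pi(t_i-[s])(X_s-X_{[s]})\,\dd X_s$ over these lags. Up to the same error, the conditional mean is
\[
-2\rho\nu\,\E\Big[\int_{t_i-2r}^{t_i-r}\Pi(t_i-[s])(X_s-X_{[s]})A_s\,\dd s\,\Big|\,\cF_{t_i-2r}\Big].
\]
It vanishes if $A_s$ is replaced by $A_{[s]}$. Its $L^1$ norm is therefore at most $Cr_*^{-2}r_\circ^{-4}\Delta^{1/2+H}\le C\Delta^{1/2+\eta}$. There are $O(\log n)$ scales, so the proof is complete.
\end{proof}

\section{Estimating the roughness}\label{sec:est}

We have estimating equations of the right accuracy. It remains to show that, on a single path, they separate $H$ from the nuisance parameters.

\parhead{Identifiability.} We look at quiet times that closely follow a small burst of variance. Let $\cQ_m=\{t\in[1/m,1-1/m]:J_t\le m\}$.

\begin{lemma}[Bursts]\label{lem:burst}
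For all positive integers $m,A$ there is $A'<\infty$ with the following property. Almost surely on $\{\Leb\,\cQ_m>0\}$, for all small $h=2^{-j}$, the set
\[
\cS_h=\Big\{t\in\cQ\cap[\tfrac1m,1]:\ \int_h^t\frac{V_{t-q}}{q^\beta}\,\dd q\le m,\ \int_{t-h}^tV\ge Ah^{1+\alpha},\ \ell_t\le A'\Big\}
\]
has positive Lebesgue measure.
\end{lemma}

\begin{proof}
Constants may depend on $m$ and $A$. Condition on $\cF_s$, suppose that $s\in\cQ_m$, and let $t\in[s+h/2,s+h]$. The input on $[s,t]$ lies between $b$ and $\ell_s\le C$. The first condition in $\cS_h$ holds because $J_s\le m$. Let $U=\int_s^tV$ and $y=Ah^{1+\alpha}$, so that $h^2\ll y\ll h^{2\alpha}$. For fixed $\iota>0$ and small $h$, Lemma~\ref{lem:tails}(ii) and (iii) give
\[
C^{-1}h\sqrt{\iota/y}\le\E\big[1-e^{-\iota U/y}\mid\cF_s\big]\le C\iota h/\sqrt y+\PP(U>y\mid\cF_s).
\]
Taking $\iota$ small yields $\PP(U>y\mid\cF_s)\ge2\pi_h$, where $\pi_h=C^{-1}h^{(1-\alpha)/2}$. By Lemma~\ref{lem:tails}(i), the conditional probability that $\ell_t>A'$ or $J_t=\infty$ is at most $\pi_h$ if $A'$ is large and $h$ is small. Averaging over $t$, we see that $\cS_h\cap[s,s+h]$ has positive measure with conditional probability at least $\pi_h$. Call this $\cF_{s+h}$-measurable event a success.

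On any grid $s_0+h\mathbb Z$, the expected number of points of $\cQ_m$ up to the first success is at most $1/\pi_h$. Integrating over $s_0\in[0,h)$ gives
\[
\E\big[\Leb\,\cQ_m;\ \Leb\,\cS_h=0\big]\le h/\pi_h ,
\]
which is summable over dyadic $h$.
\end{proof}

\begin{lemma}\label{lem:ident}
Almost surely on $\cZ$, the following hold.
\begin{enumerate}
\item[(i)] The functions $\partial_\alpha\ell,L,1,\ell,\dots,\ell^N$ are linearly independent on $\cQ$, modulo null sets. Here $\partial_\alpha$ acts on \eqref{eq:ell} with the path $V$ held fixed.
\item[(ii)] If $\re c'>0$ and $e^{-c'\ell'}=e^{-c\ell}$ almost everywhere on $\cQ$, then $(\alpha',b',v',c')=(\alpha,b,v,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:zeros}, $\Leb\,\cQ_m>0$ for some $m$. On $\cS_h$, the lags below $h$ contribute between $\Pi(1)A$ and $A'$ to $\ell_t$.

(i) We have $\partial_\alpha\Pi(q)=\Pi(q)(\log(1/q)+O(1))$. So $\partial_\alpha\ell\to\infty$ uniformly on $\cS_h$ as $h\to0$, while the other functions stay bounded. In a linear relation, the coefficient of $\partial_\alpha\ell$ must therefore vanish. Letting $A\to\infty$ shows that the polynomial in $\ell$ is constant. Finally, $L$ is strictly monotone.

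(ii) Taking moduli gives $(\re c')\ell'=(\re c)\ell$. If $\alpha'>\alpha$, then on $\cS_h$ we have $\ell'\ge C^{-1}h^{\alpha-\alpha'}\to\infty$ and $\ell\le A'$, which is impossible. If $\alpha'<\alpha$, then on $\cS_h$ we have $\ell'\le C_m+CA'h^{\alpha-\alpha'}$ and $\ell\ge\Pi(1)A$. This is impossible for large $A$ and small $h$. So $\alpha'=\alpha$, and (i) gives $\re c'=\re c$, $b'=b$ and $v'=v$.

If $c'\ne c$, then $\ell$ is lattice-valued on $\cQ$, and the pairs $s<t$ with $\ell_s=\ell_t<\infty$ have positive measure. Fix $s<t$. Given $\cF_s$, the variable $\ell_t-\ell_{t,t-s}$ is infinitely divisible on $[0,\infty]$. By Lemma~\ref{lem:tails}(i) and (ii), its Laplace exponent is unbounded and sublinear. Its L\'evy measure is thus infinite, and it has no finite atoms \cite[Theorem~27.4]{Sato}. Hence $\PP(\ell_s=\ell_t<\infty)=0$, and Fubini's theorem excludes this case.
\end{proof}

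\parhead{The estimator.} Let $\Theta$ be the compact convex set of all $\vartheta'=(\alpha',b',v',c',p_2,\dots,p_N)$ whose first four entries lie in the closure of the set \eqref{eq:bounds}, with $p_k\in\mathbb C$ and $|p_k|\le1$. Put $g_{\vartheta'}(x)=e^{-c'x}(1+\sum_{k=2}^Np_kx^k)$. Consider the sequences
\[
\mathsf M_n=\Big(2^{-m}\Delta\sum_it_i^mI_ie^{\ii n\Delta_iX}\Big)_{m\ge3},\qquad
\mathsf D_n(\vartheta')=\Big(2^{-m}\Delta\sum_it_i^mI_i\,g_{\vartheta'}(\hat\ell'_i)\Big)_{m\ge3}.
\]
They can be computed from the prices and from $H_-$, $H_+$. Let $\|\cdot\|$ be the sum of the moduli of the entries. We take for $\hat\vartheta_n$ a measurable minimiser of $\|\mathsf M_n-\mathsf D_n(\vartheta')\|$ over the points of $\Theta$ with $\max_k|p_k|\le1/\log n$. Its first three entries are denoted by $\hat H_n+1/2$, $\hat b_n$ and $\hat v_n$.

\begin{theorem}[The parametric rate]\label{thm:upper}
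In the model \eqref{eq:model}, for all parameters satisfying \eqref{eq:bounds}, all $\lambda\ge0$ and all $\mu\in\mathbb R$,
\[
\sqrt n\,\big(|\hat H_n-H|+|\hat b_n-b|+|\hat v_n-v|\big)\,\mathbf 1_{\cZ}=O_P(1).
\]
If $v=0$, the indicator can be dropped.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:equiv} we may take $\lambda=\mu=0$. Let $\vartheta_n=(\alpha,b,v,c_n^\circ,(p_{k,n}))$. It belongs to the set of minimisation for large $n$, and it converges to $\vartheta=(\alpha,b,v,c,0)$. By Proposition~\ref{prop:resid},
\begin{equation}\label{eq:basic}
\|\mathsf D_n(\hat\vartheta_n)-\mathsf D_n(\vartheta_n)\|\le2\|\mathsf M_n-\mathsf D_n(\vartheta_n)\|=O_P(n^{-1/2}).
\end{equation}

\emph{Step 1 (the limit).} Define
\[
\mathsf D(\vartheta')=\Big(2^{-m}\int_{\cQ}t^me^{-J_t}g_{\vartheta'}(\ell'_t)\,\dd t\Big)_{m\ge3}.
\]
Apply Lemma~\ref{lem:trunc} with a scale $r$ of fixed small order. The truncated integrands are pathwise equicontinuous away from $t=0$, so their Riemann sums approach their integrals. These converge to the entries of $\mathsf D$ as $r\to0$, by dominated convergence. Hence $\mathsf D_n(\vartheta')\to\mathsf D(\vartheta')$ in probability for each $\vartheta'$.

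The first two derivatives of $\hat\ell'_i$ in $(\alpha',b',v')$ are bounded by $C(t_i^{-1}+\hat J^{(\Delta,t_i]})$. Thanks to the factor $t_i^3I_i$, the $C^2$ norms of $\mathsf D_n$ are bounded by a constant, and the same holds for $\mathsf D$. So $\mathsf D_n\to\mathsf D$ in $C^1(\Theta)$, in probability.

\emph{Step 2 (consistency).} A finite complex measure on $[0,1]$ is determined by its moments. By Lemma~\ref{lem:ident}(ii), almost surely on $\cZ$, the only solution of $\mathsf D(\vartheta')=\mathsf D(\vartheta)$ with all $p_k=0$ is $\vartheta$. By compactness and \eqref{eq:basic}, $\hat\vartheta_n\to\vartheta$ in probability on $\cZ$.

\emph{Step 3 (the rate).} Suppose that the derivative of $\mathsf D$ at $\vartheta$ vanishes in a direction $\dot\vartheta$. Then, almost everywhere on $\cQ$,
\[
-c\,(\dot\alpha\,\partial_\alpha\ell+\dot b+\dot vL)-\dot c\,\ell+\sum_{k=2}^N\dot p_k\ell^k=0 .
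\]
Lemma~\ref{lem:ident}(i) gives $\dot\vartheta=0$. So on $\cZ$ the derivative is bounded below, on unit vectors, by a random constant $s>0$. By Steps~1 and~2, the left side of \eqref{eq:basic} is at least $(s-o_P(1))|\hat\vartheta_n-\vartheta_n|$ on $\cZ$. This proves the first claim. The second follows from Proposition~\ref{prop:zeros}.
\end{proof}

\begin{remark}[Other horizons]
The pair $(X_{Tt},TV_{Tt})_{t\le1}$ solves \eqref{eq:model} with the same $H$. So the theorem holds for $n$ observations on $[0,T]$, on the event that $V$ spends positive time at zero before $T$. If $\lambda>0$, the probability of this event tends to one as $T\to\infty$, by Proposition~\ref{prop:zeros}.
\end{remark}

\section{Perturbations of the kernel}\label{sec:lower}

The lower bound cannot be obtained by revealing $V$, whose path determines $H$. We compare the prices instead with an experiment whose likelihood is a positive sum over forests with $O(n\log n)$ edges. Each edge carries a Green function, and we first show that its sensitivity to $\alpha$ is only polylogarithmic.

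Write $G_{\alpha,a}(t,s)$, $0\le s<t\le1$, for the kernel of $G_a$, and $K_\alpha$ for $K$. For $a\ge0$, it is the occupation density at $t$ of the stable subordinator started at $s$ and killed at rate $a$. In this section, constants are uniform for $\alpha$ in compact subsets of $(1/2,1)$, $A$ is large, and $\lo=\log A$.

\begin{lemma}\label{lem:green}
Let $0\le a\le A$ be measurable and $G=G_{\alpha,a}$. For $t-s\ge A^{-4}$,
\[
(GaG)(t,s)\le C\lo\,G(t,s),\qquad|\partial_\alpha G(t,s)|\le C\lo^2G(t,s).
\]
\end{lemma}

\begin{proof}
\emph{Step 1 (killing).} Let $d=t-s$. Comparison with constant killing and the asymptotics of the Mittag--Leffler function give
\begin{equation}\label{eq:polyG}
C^{-1}A^{-2}\le d^{\alpha-1}E_{\alpha,\alpha}(-Ad^\alpha)\le G(t,s)\le K(d)\le CA^2 .
\end{equation}
By \eqref{eq:FK}, $y\mapsto\log G_{\alpha,ya}(t,s)$ is convex. Its derivative at $y=1$ is $-GaG/G$. Hence $GaG/G\le\log(K/G)\le C\lo$.

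\emph{Step 2 (splitting the derivative).} Differentiating $G=K-KaG$ gives $\partial_\alpha G=(1-Ga)(\partial_\alpha K)(1-aG)$. Let $\chi$ be a smooth probability density supported in $[1,2]$, and let $\chi_R=R^{-1}\chi(\cdot/R)$. Taking Laplace transforms shows that, on $(0,1]$,
\[
\partial_\alpha K=c_\chi K+\int_0^1(\chi_R*K-K)\,\frac{\dd R}R
\]
for a constant $c_\chi$. Therefore
\[
\partial_\alpha G=c_\chi\mathsf H_0+\int_0^1(\mathsf H_R-\mathsf H_0)\frac{\dd R}R,\qquad\mathsf H_0=G-GaG,\quad\mathsf H_R=G\,(D^\alpha\chi_R)\,G,
\]
where $D^\alpha\chi_R$ acts by convolution. For $R\le d/4$, the function $\chi_R*K-K$ is $O(RA^8)$ at $d$ and has $L^2$ norm $O(R^{\alpha-1/2})$. As $G\le K\in L^2$, we get $|\mathsf H_R-\mathsf H_0|(t,s)\le CA^8R^{\alpha-1/2}$. By \eqref{eq:polyG}, the range $R\le A^{-C_0}$ contributes at most $CG(t,s)$ if $C_0$ is large. It remains to prove that
\begin{equation}\label{eq:HR}
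|\mathsf H_R(t,s)|\le C\lo\,G(t,s)\qquad\text{for }A^{-C_0}\le R\le1 .
\end{equation}

\emph{Step 3 (domination by jumps).} Take $s=0$, set $a=0$ beyond $1$, and let $u=G(\cdot,0)$. Then $\mathsf H_R(\cdot,0)=Gf$, where
\begin{equation}\label{eq:twof}
f=(D^\alpha\chi_R)*u=\chi_R-\chi_R*(au).
\end{equation}
Let $\cB_m=[mR,(m+1)R)$. Let $h_m(x)$ be the probability that the subordinator started at $x$ is killed when the killing rate is $a\mathbf 1_{\cB_m}$. The Feynman--Kac formula gives
\[
h_m(x)=\int_{\cB_m\cap(x,\infty)}K(z-x)\,a(z)(1-h_m(z))\,\dd z .
\]
Put $\pi_m=R^{\alpha-1}\int_{\cB_m}a(1-h_m)$. Then $h_m\ge\pi_m/C$ on $\cB_{m-1}$, and in particular $\pi_m\le C$.

The integral $\int_{\cB_m}au$ is the probability of being killed in $\cB_m$. For $m\ge2$, decompose at the jump across a level chosen uniformly in $\cB_{m-2}$:
\[
\begin{aligned}
\int_{\cB_m}au&\le\int_0^{(m-1)R}u(y)\int_{y\vee(m-2)R}^\infty\min\Big\{1,\frac{x-y}R\Big\}\Pi(x-y)h_m(x)\,\dd x\,\dd y\\
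&\le C\pi_mR\int_0^{(m-1)R}u(y)\,\Pi(mR-y)\,\dd y .
\end{aligned}
\]
The last step uses $L*K=1$ if $y\ge(m-3)R$, and $\Pi(x-y)\le C\Pi(mR-y)$ otherwise. For $x\ge4R$, insert this bound into the second form of \eqref{eq:twof}. For $x<4R$, use the first form and $|D^\alpha\chi_R(y)|\le C\Pi(y)\mathbf 1\{y>R\}$. We obtain
\[
|f(x)|\le C\int\varpi(y,x)\Pi(x-y)u(y)\,\dd y,
\]
where
\[
\varpi(y,x)=\mathbf 1\{y+R<x<4R\}+\sum_{m\ge2}\pi_m\mathbf 1\{y<(m-1)R,\ x\in\cB_{m+1}\cup\cB_{m+2}\}.
\]
The weight $\varpi$ is bounded and vanishes unless $x-y>R$.

\emph{Step 4 (counting the jumps).} Give weight $\varpi(y,x)$ to a jump of the killed subordinator from $y$ to $x$. From any starting point in $[0,\infty)$, the expected total weight is bounded. Indeed, the first term of $\varpi$ contributes at most $4$. From $y<(m-1)R$, the rates of jumping into $\cB_{m+1}\cup\cB_{m+2}$ and into $\cB_{m-1}$ are comparable. So the second term contributes at most
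\[
C\sum_m\pi_m\PP(\text{enter $\cB_{m-1}$ alive})\le C\sum_m\PP(\text{be killed in }\cB_{m-1}\cup\cB_m)\le2C .
\]
We now argue as in Khasminskii's lemma. Weight paths by the exponential of $\iota$ times their accumulated weight. The occupation density becomes
\[
G^\iota=G\sum_{j\ge0}(\mathcal R_\iota G)^j,\qquad\mathcal R_\iota(x,y)=(e^{\iota\varpi(y,x)}-1)\Pi(x-y).
\]
For a small constant $\iota>0$, the operator $\mathcal R_\iota G$ has norm at most $1/2$ on finite measures. So $G^\iota(\cdot,0)$ is bounded in $L^1[0,1]$, and $G^\iota=G+G\mathcal R_\iota G^\iota$ gives $G^\iota(t,0)\le K(t)+CR^{-2}\le A^C$. The function $\iota\mapsto\log G^\iota(t,0)$ is convex, so by \eqref{eq:polyG} its derivative at zero is at most $C\lo$. By Step~3, $|\mathsf H_R(t,0)|/G(t,0)$ is at most a constant times this derivative. This proves \eqref{eq:HR}.
\end{proof}

\begin{lemma}\label{lem:second}
Let $0\le a\le A$ and $0<\varrho\le\lo^{-2}$. Let $a(z)$ be a polynomial in $z$ whose coefficients are bounded real functions, with $a(0)=a$ and $|a(z)-a|\le a/\lo$ for complex $|z|\le\varrho$. For any $s<t$, the function
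\[
f(z)=\frac{G_{\alpha+z,a(z)}(t,s)}{K_{\alpha+z}(t-s)}\cdot\frac{K_\alpha(t-s)}{G_{\alpha,a}(t,s)}
\]
satisfies $|f^{(j)}|\le C(\lo/\varrho)^j$ on $[-\varrho/4,\varrho/4]$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
The Neumann series shows that $f$ is analytic. If $t-s<A^{-4}$, it also gives $|f|\le2$ on the disc, and Cauchy's estimate applies. Let $t-s\ge A^{-4}$. For real $z$ we have $a(z)\ge(1-1/\lo)a$, and integrating the two bounds of Lemma~\ref{lem:green} gives $|f(z)|\le C$.

We claim that $|f|\le A^C$ on the whole disc. Write $K=K_\alpha$, $a'=a(z)$ and $h=A^{-6}$. On $(0,1]$,
\[
K_{\alpha+z}=\frac{h^z}{\Gamma(1+z)}K+\int_h^1\frac{y^{z-1}}{\Gamma(z)}K(\cdot-y)\,\dd y+\int_0^h\frac{y^{z-1}}{\Gamma(z)}\{K(\cdot-y)-K\}\,\dd y .
\]
This is the semigroup property for $\re z>0$, and it extends analytically. Hence $K_{\alpha+z}=(1+k)K+e$, where $k$ and $e$ are convolutions with measures of total variation $O(1/\lo)$ and $O(A^{-2})$. By \eqref{eq:FK}, $G'=G_{\alpha,a'}$ satisfies $\|G'a'\|\le2$ on $L^\infty$. Since $(1+Ka')^{-1}=1-G'a'$,
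\[
1+K_{\alpha+z}a'=\big[1+kG'a'+ea'(1-G'a')\big](1+Ka').
\]
So this operator has an inverse of norm at most $6$ on $L^\infty$. The function $K_{\alpha+z}a'K_{\alpha+z}(\cdot-s)$ is bounded by $CA$, because the kernel is square integrable. Therefore $|G_{\alpha+z,a'}(t,s)-K_{\alpha+z}(t-s)|\le CA$, and the claim follows from \eqref{eq:polyG}.

The Taylor polynomial of $f$ of degree $\lceil C\lo\rceil$ thus approximates $f$ within $1$ on $|z|\le\varrho/2$. This polynomial is bounded on $[-\varrho/2,\varrho/2]$. Bernstein's inequality \cite{DL} bounds its $j$th derivative by $C(\lo/\varrho)^j$ on $[-\varrho/4,\varrho/4]$. Cauchy's estimate handles the remainder.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\rho=0$, fix $b,v,\nu,\lambda,\mu$, and let $z_n=n^{-1/2}(\log n)^{-6}$. For every sequence of estimators $\tilde H_n$ based on $(X_{i/n})_{i\le n}$ and every interval $[H_-,H_+]\subset(0,1/2)$,
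\[
\int_{H_-}^{H_+}\PP_H\big(|\tilde H_n-H|\le z_n\big)\,\dd H\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
The claim is that the integrand tends to zero in measure. By Lemma~\ref{lem:equiv} and passage to almost everywhere convergent subsequences, we may take $\lambda=1$ and $\mu=0$. We show that, for $z=O(z_n)$, the total variation distance between the laws of the observations under $\alpha+z$ and $\alpha-z$ tends to zero, uniformly in $\alpha$.

\emph{Step 1 (an auxiliary experiment).} Take the terminal time $1$. Given $V$, the returns are independent with laws $N(0,U_j)$, and $U_j>0$ by Lemma~\ref{lem:tails}(ii). Let $k=\lceil7\log n\rceil$. Let $\gamma_j$ be independent Gamma$(k,1)$ variables, independent of $V$, and put $x_j=\gamma_j/U_j$. Direct integration gives
\[
\E\big[(1-\xi^2/(2x_j))_+^{k-1}\,\big|\,V\big]=e^{-U_j\xi^2/2}.
\]
By Poisson's integral, $(1-\xi^2)_+^{k-1}$ is the Fourier transform of the signed density
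\[
\varphi(y)=\frac{\Gamma(k)}{2\sqrt\pi}\Big(\frac2{|y|}\Big)^{k-1/2}\mathrm J_{k-1/2}(|y|).
\]
The Bessel function $\mathrm J_{k-1/2}$ is positive on $(0,k-1/2]$ and bounded by one in modulus \cite{Wat}. By Stirling's formula, the negative part of $\varphi$ has mass $O((2/e)^k)=O(n^{-2})$. Draw $y_j$ independently from the normalised positive part of $\varphi$. The vector $(y_j/\sqrt{2x_j})_j$ is then within $O(1/n)$ of the vector of returns in total variation, whatever the parameters. So it suffices to compare the laws of $x=(x_j)$. By Lemma~\ref{lem:tails}(ii), $\PP(U_j\le n^{-2}(\log n)^{-4})\le e^{1-(\log n)^2/C}$. Hence, with probability tending to one,
\begin{equation}\label{eq:goodx}
\max_jx_j\le n^2(\log n)^6 .
\end{equation}

\emph{Step 2 (forests).} View $x$ as a step function of the lag. Under $\alpha+z$, let $\theta_z(q)=b+vL_{\alpha+z}(1-q)$ be the input, and let $\psi_z$ solve
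\[
D^{\alpha+z}\psi_z+\psi_z+\tfrac12\nu^2\psi_z^2=x .
\]
Put $G^z=G_{\alpha+z,\,1+\nu^2\psi_z}$. The density of $x$ is
\[
\mathcal L_z(x)=\prod_j\frac{x_j^{k-1}}{\Gamma(k)}\cdot\E\prod_jU_j^ke^{-x_jU_j}.
\]
The expectation is obtained by applying $\prod_j(-\partial_{x_j})^k$ to $\exp\{-\int\psi_z\theta_z\}$. It equals
\[
\exp\Big\{-\int\psi_z\theta_z\Big\}\sum_{\mathcal P}\prod_{E\in\mathcal P}\int\mathsf T_E\,\theta_z ,
\]
where $\mathcal P$ runs over the partitions of the $kn$ derivatives and $\mathsf T_E=(-1)^{|E|-1}\partial_E\psi_z$. Differentiating the Riccati equation shows that $\mathsf T_E$ is $G^z$ applied to the indicator of a cell if $|E|=1$, and that otherwise
\[
\mathsf T_E=\tfrac12\nu^2\sum_{\emptyset\ne E'\subsetneq E}G^z(\mathsf T_{E'}\mathsf T_{E\setminus E'}).
\]
So the sum over $\mathcal P$ is an integral, against a positive measure that does not depend on $z$, of products of at most $2kn$ values of $G^z$ and at most $kn$ values of $\theta_z$.

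\emph{Step 3 (one edge).} Fix $x$ satisfying \eqref{eq:goodx}, and take $A=n^3$. Let $a=1+\nu^2\psi_0$ and $F=x+\frac12\nu^2\psi_0^2$. By comparison, $a\le Cn\lo^3$ and $F\le A$. Convexity of the square gives $(D^{\alpha+z}+a)\psi_z\le F$, so
\[
\psi_z\le G_{\alpha+z,a}F,\qquad\text{with equality at }z=0 .
\]
Apply Lemma~\ref{lem:second} with $a(z)=a$ and $\varrho=\lo^{-2}$. For $j=1,2$, it gives $|\partial_z^jG_{\alpha+z,a}|\le C\lo^{3j}G_{\alpha,a}$ at distances of at least $A^{-4}$. Shorter distances contribute $O(1)$ to $\partial_z^jG_{\alpha+z,a}F$, because $F\le A$ and $\alpha>1/2$. Therefore
\begin{equation}\label{eq:semiconc}
\psi_{\pm z}\le\psi_0\pm z\dot\psi+C_1z^2\lo^6a,\qquad|\dot\psi|\le C_1\lo^3a,
\end{equation}
for a function $\dot\psi$ and a constant $C_1$.

Apply Lemma~\ref{lem:second} again, now with $a(z)=a+\nu^2(z\dot\psi+C_1z^2\lo^6a)$ and $\varrho=C^{-1}\lo^{-4}$. It gives $f(z)f(-z)\ge1-Cz^2\lo^{10}$. The Green function decreases with the killing rate, and $K_{\alpha+z}K_{\alpha-z}\ge(1-Cz^2)K_\alpha^2$. Hence
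\[
G^z(t,s)\,G^{-z}(t,s)\ge e^{-Cz^2\lo^{10}}G^0(t,s)^2\qquad\text{for all }s<t .
\]

\emph{Step 4 (the affinity).} By the Cauchy--Schwarz inequality, $\theta_z\theta_{-z}\ge e^{-Cz^2}\theta_0^2$. The map $z\mapsto\theta_z$ is $C^2$ in $L^1$, so \eqref{eq:semiconc} gives
\[
\int\psi_z\theta_z+\int\psi_{-z}\theta_{-z}\le2\int\psi_0\theta_0+Cz^2n\lo^9 .
\]
Applying the Cauchy--Schwarz inequality to the positive expansion of Step~2, we obtain on \eqref{eq:goodx}
\[
\sqrt{\mathcal L_z(x)\mathcal L_{-z}(x)}\ge e^{-Cz^2n\lo^{11}}\mathcal L_0(x).
\]
Since $z_n^2n\lo^{11}\to0$, the Hellinger affinity of $\mathcal L_z$ and $\mathcal L_{-z}$ tends to one. So their total variation distance tends to zero.

\emph{Conclusion.} Fix $m$, and let $H_j=H+3jz_n$ for $1\le j\le m$. The events $\{|\tilde H_n-H_j|\le z_n\}$ are disjoint. Therefore $\sum_j\PP_{H_j}(|\tilde H_n-H_j|\le z_n)\le1+o(1)$, uniformly in $H$. Integrating over $H$ bounds the upper limit of the integral in the theorem by $1/m$, and $m$ is arbitrary.
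\end{proof}

\begin{remark}[The intercept]
For $b$ there is no logarithmic gap. Let $\rho=\mu=0$. The process $(1+s)V$ has parameters $(1+s)(b,v,\nu^2)$. Conditioning on $V$ shows that the Kullback--Leibler divergence between the two laws of the returns is $O(ns^2)$. So the rate $n^{-1/2}$ cannot be improved for $b$, nor for $v$ when $v>0$.
\end{remark}

\section{Discussion}\label{sec:discussion}

The rate $n^{-1/(4H+2)}$ arises when roughness is read from the fluctuations of a variance that each return measures with multiplicative noise. The zeros of the rough Heston variance offer a second route. There the size of a return is set by the memory of the process, and a positive fraction of the sample carries information about the kernel. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that this gives the parametric exponent and no more. The contrast found in \cite{HM} reappears: the parameters that enter the immigration rate \eqref{eq:ell} are learned, and the mean reversion, which is inactive at zero, is not.

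Three questions are left open. First, Theorem~\ref{thm:upper} says nothing outside $\cZ$, and it is stated for each fixed parameter. When $v>0$ and the variance stays positive, the estimator of \cite{CHLRS2} applies. We expect its rate to be optimal on such paths, but we have not proved this. Second, our lower bound for $H$ loses a factor $(\log n)^6$ and is proved in the submodel $\rho=0$. Removing these restrictions and finding a limit law would be the next steps towards efficiency. Third, our estimator serves to identify the rate: the degree $N$ is very large, and returns of order $n^{-1}$ are sensitive to microstructure noise. It is not known how much of the gain survives such noise.

\begin{thebibliography}{99}
\bibitem{AJAS} E. Abi Jaber, E. Attal, A. S{\o}jmark, Volterra clocks and their pure-jump limits: hitting times of curved boundaries, arXiv:2605.29073 (2026).
\bibitem{AJDC} E. Abi Jaber, N. De Carvalho, Reconciling rough volatility with jumps, SIAM J. Financial Math. 15 (2024).
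\bibitem{AJEE} E. Abi Jaber, O. El Euch, Markovian structure of the Volterra Heston model, Statist. Probab. Lett. 149 (2019).
\bibitem{ALP} E. Abi Jaber, M. Larsson, S. Pulido, Affine Volterra processes, Ann. Appl. Probab. 29 (2019).
\bibitem{BCPV} A. Bolko, K. Christensen, M. Pakkanen, B. Veliyev, A GMM approach to estimate the roughness of stochastic volatility, J. Econometrics 235 (2023).
\bibitem{BJ} A. Bourdon, T. Jeannin, Moments in rough Bergomi and boundary attainment in rough Heston, arXiv:2606.07482 (2026).
\bibitem{CHLRS1} C. Chong, M. Hoffmann, Y. Liu, M. Rosenbaum, G. Szymanski, Statistical inference for rough volatility: minimax theory, Ann. Statist. 52 (2024).
\bibitem{CHLRS2} C. Chong, M. Hoffmann, Y. Liu, M. Rosenbaum, G. Szymanski, Statistical inference for rough volatility: central limit theorems, Ann. Appl. Probab. 34 (2024).
\bibitem{DL} R. DeVore, G. Lorentz, Constructive Approximation, Springer, 1993.
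\bibitem{ER18} O. El Euch, M. Rosenbaum, Perfect hedging in rough Heston models, Ann. Appl. Probab. 28 (2018).
\bibitem{ER19} O. El Euch, M. Rosenbaum, The characteristic function of rough Heston models, Math. Finance 29 (2019).
\bibitem{FGW} M. Friesen, S. Gerhold, K. Wiedermann, Boundary behaviour of the Volterra square-root process, arXiv:2606.07290 (2026).
\bibitem{FGR} P. Friz, J. Gatheral, R. Radoi\v{c}i\'c, Forests, cumulants, martingales, Ann. Probab. 50 (2022).
\bibitem{FTW} M. Fukasawa, T. Takabatake, R. Westphal, Consistent estimation for fractional stochastic volatility model under high-frequency asymptotics, Math. Finance 32 (2022).
\bibitem{GJR} J. Gatheral, T. Jaisson, M. Rosenbaum, Volatility is rough, Quant. Finance 18 (2018).
\bibitem{GH} A. Gloter, M. Hoffmann, Estimation of the Hurst parameter from discrete noisy data, Ann. Statist. 35 (2007).
\bibitem{GY} A. Gloter, N. Yoshida, Drift estimation for rough processes under small noise asymptotic: trajectory fitting method, arXiv:2503.03347 (2025).
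\bibitem{HM} M. Herrera-Mar\'in, Learning the exogenous rate but not the distance to criticality in nearly unstable heavy-tailed Hawkes processes, arXiv preprint, September 2026.
\bibitem{McL} D. McLeish, A maximal inequality and dependent strong laws, Ann. Probab. 3 (1975).
\bibitem{Ov} L. Overbeck, Estimation for continuous branching processes, Scand. J. Statist. 25 (1998).
\bibitem{R08} M. Rosenbaum, Estimation of the volatility persistence in a discretely observed diffusion model, Stochastic Process. Appl. 118 (2008).
\bibitem{Sato} K. Sato, L\'evy Processes and Infinitely Divisible Distributions, Cambridge University Press, 1999.
\bibitem{Sz} G. Szymanski, Optimal estimation of the rough Hurst parameter in additive noise, arXiv:2205.13035 (2022).
\bibitem{TT} V. Todorov, G. Tauchen, The realized Laplace transform of volatility, Econometrica 80 (2012).
\bibitem{Wat} G. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge University Press, 1944.
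\end{thebibliography}
\end{document}
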